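\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{{\mathbb R}}
\newcommand{\pd}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newtheorem{theorem}{\textbf{Theorem}}[section]
\newtheorem{proposition}{\textbf{Proposition}}[section]
\newtheorem{lemma}{\textbf{Lemma}}[section]
\newtheorem{definition}{\textbf{Definition}}[section]
\newtheorem{remark}{\textbf{Remark}}[section]
\numberwithin{equation}{section}

\begin{document}
\title[Transition conditions without comparison]{Uniqueness and non-uniqueness for Hamilton-Jacobi equations on traffic networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Hamilton-Jacobi equations on a network whose transition conditions distribute a flow among the edges. We determine the generic junctions of equal capacities at which the condition of Coclite, Garavello and Piccoli yields uniqueness. At all the others uniqueness fails for smooth data. At a class of junctions with a narrow exit it fails for every condition which does not hold back flow. A flux limiter on each incoming edge restores existence, uniqueness and Lipschitz stability at every junction.
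\end{abstract}
\maketitle

\section{Introduction}
A flow on a network is governed by one differential equation on each edge and by transition conditions at the vertices. For Hamilton-Jacobi equations the choice of these conditions is the central issue, and a candidate has to pass three tests: existence, uniqueness and stability. Schieborn and Camilli \cite{sc} found such a condition for convex equations of Eikonal type, and optimal control problems were treated in \cite{acct}. Imbert and Monneau \cite{im} proved that for quasi-convex Hamiltonians the monotone conditions reduce to one family, indexed by a flux limiter. Lions and Souganidis \cite{ls} dealt with nonconvex Hamiltonians. In all these works the unknown takes a single value at each vertex, and uniqueness comes from a comparison principle.

Road traffic, a main application of the theory, fits into this scheme only in special cases. The unknown counts vehicles, and a single value at the vertex means that all flows through it are fixed fractions of one flow \cite{imz}. At a real intersection the $n$ incoming flows vary independently, and a turning matrix splits each of them among the $m$ outgoing roads. The incoming roads compete for room, so the comparison principle is lost.

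Conditions of this kind are usually written in the equivalent language of conservation laws. The standard one, due to Coclite, Garavello and Piccoli \cite{cgp}, maximizes the total flow. It is known that solutions exist \cite{cgp,gp}, and that they do not depend on the data in a Lipschitz way in $L^1$ \cite{cgp}. Rules based on priorities were proposed in \cite{tam,bno,dgp}. To the best of our knowledge it has remained open whether the solutions of these models are unique, and whether any rule makes a general junction well posed. We refer to \cite{gpbook,survey} for the background.

We answer both questions.
\begin{itemize}
\item[i)] Let the capacities be equal and the turning matrix be in general position. The condition of \cite{cgp} yields uniqueness if and only if $n=1$, or $n=m=2$ and the matrix is doubly stochastic. In every other case there is a $C^\infty$ datum with two solutions, and no choice of solutions is continuous in the data (Theorem \ref{t:max}). When the outgoing roads are wide and the incoming roads have different turning fractions, a priority rule yields uniqueness if and only if the priorities are proportional to the capacities (Theorem \ref{t:prio}).
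\item[ii)] The failure cannot be cured by a better way of sharing the available room. For an open set of turning matrices, if one outgoing road is narrow enough, then \emph{every} rule which does not hold back flow has a continuum of solutions for some datum (Theorem \ref{t:nogo}).
\item[iii)] It can be cured by holding back flow. At every junction, a rule with one flux limiter for each incoming road has exactly one solution for every datum. The solution is a Lipschitz function of the datum in the uniform norm, with a constant independent of time (Theorem \ref{t:well}).
\end{itemize}

The closest negative results are those of Bressan and Yu \cite{by}. In their model the turning fractions travel with the vehicles, and the multiple solutions are caused by oscillations of these fractions. Here the fractions are constant. On the positive side, well-posedness was obtained by adding a buffer at the vertex \cite{bng}, and for $L^1$-contractive couplings such as that of \cite{acd}, which does not prescribe where the vehicles turn.

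Our proofs rest on an exact reduction of the problem to the motion of a point in a moving polyhedron of $\R^n$. Describing a junction by cumulative counts goes back to Newell \cite{new}, and the Lax-Hopf formula is used for this purpose in \cite{hps,bng}. The reduced problem resembles a Skorokhod problem, and we borrow two ideas from that field. One is to prove stability with a polyhedral norm \cite{di}; Theorem \ref{t:well} with one outgoing edge is close to the processor sharing problem of \cite{dr}. The other is to obtain non-uniqueness from infinitely many amplifying cycles in a finite time \cite{bek}. Amplification of perturbations at a junction already appears in the counterexample of \cite{cgp}.

Section \ref{s:def} contains the definitions and section \ref{s:rep} the reduction. Well-posedness with flux limiters is proved in section \ref{s:well}. Section \ref{s:smooth} deals with the maximal flux and priority rules, and section \ref{s:nogo} with general rules.

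\section{Assumptions and definitions}\label{s:def}
We consider a junction with incoming edges $i\in I=\{1,\dots,n\}$ and outgoing edges $j\in J=\{n+1,\dots,n+m\}$. Each edge $k\in E:=I\cup J$ is parametrized by the distance $x\in[0,\infty)$ from the vertex. It carries a Hamiltonian $H^k\in C^\infty(\R)$ such that
\[
\inf (H^k)''>0,\qquad H^k(0)=H^k(R_k)=0\quad\text{for some }R_k>0 .
\]
Let $\hat p_k$ be the minimum point of $H^k$. The \emph{capacity} and the \emph{demand function} of the edge are
\[
c_k:=-H^k(\hat p_k),\qquad D^k(p):=-H^k(\min\{p,\hat p_k\}).
\]
The \emph{turning matrix} $A=(a_{ji})_{j\in J,\,i\in I}$ satisfies
\[
a_{ji}>0,\qquad \sum_{j\in J}a_{ji}=1 .
\]
Let $e_1,\dots,e_n$ be the standard basis of $\R^n$ and $\one=(1,\dots,1)$. We set $b_i:=e_i$ for $i\in I$ and $b_j:=(a_{j1},\dots,a_{jn})$ for $j\in J$. If $\gamma\in\R^n$ lists the incoming flows, then $b_k\cdot\gamma$ is the flow on the edge $k$.

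\begin{definition}\label{d:rule}
A \emph{rule} is a Borel map $\Phi:\prod_{k\in E}[0,c_k]\to[0,\infty)^n$ such that for all $d$ and $k$
\begin{align}
& b_k\cdot\Phi(d)\le d_k,\label{R1}\\
&\text{if } b_k\cdot\Phi(d)<d_k,\text{ replacing $d_k$ by $c_k$ does not change }\Phi(d).\label{R2}
\end{align}
It is \emph{non-holding} if, whenever $\Phi_i(d)<d_i$ for some $i\in I$, there is $j\in J$ with $b_j\cdot\Phi(d)=d_j$.
\end{definition}

Condition \eqref{R2} is the usual consistency requirement for Riemann solvers. A rule is non-holding if it delays vehicles only when some exit is saturated. Both requirements are standard, see \cite{tam}. We will use three examples.

The \emph{maximal flux rule} \cite{cgp} is defined when $A$ is \emph{in general position}, that is, when any $n$ of the vectors $\one,b_1,\dots,b_{n+m}$ are linearly independent. This forces $m\ge n$. The vector $\Phi(d)$ is the maximizer of $\one\cdot\gamma$ under the constraints $\gamma\ge0$ and $b_k\cdot\gamma\le d_k$, $k\in E$. It is unique by general position.

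The \emph{priority rule} with weights $\omega\in(0,\infty)^n$ (see \cite{tam,bno,dgp}) is
\begin{equation}\label{prio}
\Phi_i(d)=\min\{d_i,\theta\omega_i\},
\end{equation}
where $\theta$ is the largest number in $[0,\infty]$ for which \eqref{R1} holds. Both this rule and the previous one are non-holding.

The \emph{flux-limited rule} is given by \eqref{prio} with $\theta$ the largest number in $[0,1]$ for which \eqref{R1} holds. Here the limiters $\omega_i>0$ are required to satisfy
\begin{equation}\label{lim}
b_k\cdot\omega\le c_k\qquad\text{for all }k\in E .
\end{equation}
Such limiters exist at every junction.

\begin{definition}\label{d:sol}
A \emph{datum} is a family of Lipschitz functions $u_0^k$ on $[0,\infty)$ with $u_0^k(0)=0$ and $0\le (u_0^k)'\le R_k$. A \emph{solution} is a family of Lipschitz functions $u^k$ on $[0,\infty)^2$, with $0\le\pd_xu^k\le R_k$ and $u^k(0,\cdot)=u^k_0$, such that
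\begin{equation}\label{HJ}
\pd_tu^k+H^k(\pd_xu^k)=0\qquad\text{for }t,x>0
\end{equation}
in the viscosity sense, and such that for a.e.\ $t$ and all $k\in E$
\begin{equation}\label{TC}
\pd_tu^k(t,0)=b_k\cdot\Phi(d(t)),\qquad\text{where } d_l(t):=D^l(\pd_xu^l(t,0)),\ l\in E .
\end{equation}
\end{definition}
The one-sided derivatives in \eqref{TC} exist for a.e.\ $t$ by Lemma \ref{l:edge} below.

\begin{remark}
Let $\rho^k$ be the density and $f_k$ the concave flux on the road $k$. On an incoming road take $\pd_xu^k=\rho^k$ and $H^k=-f_k$. On an outgoing road take $\pd_xu^k=R_k-\rho^k$ and $H^k(p)=-f_k(R_k-p)$. Then \eqref{HJ} says that $\rho^k$ is an entropy solution of the Lighthill-Whitham-Richards equation, and $d_k$ is the demand of an incoming road or the supply of an outgoing one. Condition \eqref{TC} says that the traces of the densities are a fixed point of the Riemann solver associated with $\Phi$. This is the notion of solution of \cite{cgp,gp}, without any a priori bound on the variation.
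\end{remark}

\section{A representation formula for the solutions}\label{s:rep}
We first consider one edge and drop the index $k$. Let $L(q):=\sup_p\{pq-H(p)\}$, so that
\[
L(0)=c,\qquad L'=(H')^{-1},\qquad \pd_t\big[tL(z/t)\big]=-H(L'(z/t)).
\]
For $\gamma\in[0,c]$ let $p^-(\gamma)\le\hat p\le p^+(\gamma)$ be the roots of $H=-\gamma$.

Let $\Sigma$ be the boundary of the quadrant $[0,\infty)^2$. We recall the following classical facts (see \cite{lions}). A Lipschitz viscosity solution of \eqref{HJ} satisfies
\begin{equation}\label{sub}
u(t,x)\le u(s,y)+(t-s)L\Big(\frac{x-y}{t-s}\Big)\qquad\text{for }s<t
\end{equation}
on the closed quadrant. Conversely, a Lipschitz function on $\Sigma$ which satisfies \eqref{sub} on $\Sigma$ extends to exactly one Lipschitz viscosity solution. It is given for $t,x>0$ by the Lax-Hopf formula
\begin{equation}\label{LH}
u(t,x)=\min\Big\{u(s,y)+(t-s)L\Big(\frac{x-y}{t-s}\Big):\ (s,y)\in\Sigma,\ s<t\Big\}.
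\end{equation}
In particular the extension preserves order and does not increase uniform distances.

We define the \emph{obstacle} of the datum $u_0$ by $\Lambda(0):=0$ and
\begin{equation}\label{obs}
\Lambda(t):=\min_{y\ge0}\{u_0(y)+tL(-y/t)\},\qquad t>0 .
\end{equation}

\begin{lemma}\label{l:edge}
\emph{i)} $\Lambda$ is Lipschitz and $0\le\Lambda'\le c$.

\emph{ii)} A Lipschitz function $N$ is the value at $x=0$ of a Lipschitz viscosity solution $u$ with $0\le\pd_xu\le R$ and $u(0,\cdot)=u_0$ if and only if $N(0)=0$, $0\le N'\le c$ and $N\le\Lambda$.

\emph{iii)} In this case, at every $t>0$ where $N$ and $\Lambda$ are differentiable,
\[
\pd_xu(t,0)=\begin{cases}p^+(N'(t))&\text{if }N(t)<\Lambda(t),\\ p^-(N'(t))&\text{if }N(t)=\Lambda(t).\end{cases}
\]
Hence $D(\pd_xu(t,0))$ equals $c$ in the first case and $\Lambda'(t)$ in the second.
\end{lemma}
\begin{proof}
i) Extend $u_0$ by $\hat py$ for $y<0$. Since $L(q)\ge\hat pq+c$, the points $y<0$ do not lower the minimum in \eqref{obs}. So $\Lambda=U(\cdot,0)$, where $U$ is the solution on the whole line. As $0\le\pd_xU\le R$, we have $0\le\pd_tU\le c$.

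ii) Necessity follows from the equation and from \eqref{sub}. Conversely, the conditions $N'\le c$ and $N\le\Lambda$ are precisely \eqref{sub} on $\Sigma$, so \eqref{LH} defines a solution. From $L(q)\ge\max\{0,Rq\}$ and $N\ge0$ we get $u(h,\cdot)\ge u_0$ for $h>0$. As $N$ is nondecreasing, comparison gives $u(\cdot+h,\cdot)\ge u$. Thus $H(\pd_xu)\le0$, that is, $0\le\pd_xu\le R$.

iii) Set $\gamma:=N'(t)$ and $p^\pm:=p^\pm(\gamma)$. For $p>p^+$ and $\theta:=1/H'(p)$, \eqref{sub} gives, as $x\to0$,
\[
u(t,x)\le N(t-\theta x)+\theta xL(1/\theta)=N(t)+px-\theta x(\gamma+H(p))+o(x).
\]
For $p<p^-$ and $\theta:=-1/H'(p)$ it gives
\[
u(t,x)\ge N(t+\theta x)-\theta xL(-1/\theta)=N(t)+px+\theta x(\gamma+H(p))+o(x).
\]
In both cases $\gamma+H(p)>0$. So all limit points of $(u(t,x)-N(t))/x$ lie in $[p^-,p^+]$. This settles the case $\gamma=c$, and we assume $\gamma<c$.

\emph{Case 1: $N(t)<\Lambda(t)$.} For small $x$ the minimum in \eqref{LH} is attained at a point $(s,0)$. Therefore
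\[
u(t,x)\ge N(s)+px-(t-s)H(p)\qquad\text{for all }p.
\]
The choice $p=\hat p$ yields $\int_s^t(c-N')\le Rx$. This integral is monotone in $s$ and equals $(c-\gamma)(t-s)+o(t-s)$, so $t-s=O(x)$. The choice $p=p^+$ now yields $u(t,x)\ge N(t)+p^+x+o(x)$.

\emph{Case 2: $N(t)=\Lambda(t)$.} Then $\Lambda'(t)=\gamma$, because $\Lambda-N$ has a minimum at $t$. Let $y$ be a minimizer in \eqref{obs}. The function $s\mapsto u_0(y)+sL(-y/s)$ touches $\Lambda$ from above at $t$, whence $H(L'(-y/t))=-\gamma$. Since $y\ge0$, this means $L'(-y/t)=p^-$. We conclude that
\[
u(t,x)\le u_0(y)+tL((x-y)/t)=N(t)+p^-x+o(x).\qedhere
\]
\end{proof}

The datum $u_0(y)=p^-(\sigma)y$ has the obstacle $\sigma t$, for any $\sigma\in[0,c]$. The next lemma provides more obstacles.

\begin{lemma}\label{l:data}
For every $c_*<c$ there is $\beta>0$ with the following property. Let $\lambda:(0,\infty)\to[0,c_*]$ be piecewise $C^1$ on compact intervals, with only downward jumps and with $t\lambda'(t)\le\beta$. Then $\Lambda(t):=\int_0^t\lambda$ is the obstacle of a datum $u_0$. If $\lambda\in C^\infty([0,\infty))$, then
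\[
y(t):=-tH'(p^-(\lambda(t)))
\]
is a diffeomorphism of $[0,\infty)$ and $u_0'(y(t))=p^-(\lambda(t))$.
\end{lemma}
\begin{proof}
The function $W:=-H'\circ p^-$ is smooth, positive and decreasing on $[0,c_*]$. Take $\beta:=\min W/(2\max|W'|)$. Then $y=tW(\lambda)$ satisfies $y'\ge\frac12\min W$ and has only upward jumps, so it is increasing. Set
\[
\hat L(q):=\max_{0\le p\le R}\{pq-H(p)\},\qquad u_0(y):=\sup_{s>0}\{\Lambda(s)-s\hat L(-y/s)\}.
\]
We have $\hat L\le L$, with equality on $[H'(0),0]$, and $\hat L'=\max\{0,L'\}$ on $(-\infty,0]$. Hence $u_0(0)=0$, $0\le u_0'\le\hat p$, and $u_0(y)+tL(-y/t)\ge\Lambda(t)$ for all $y$ and $t$.

Now fix $t$ and take $y=y(t)$. The derivative in $s$ of the expression in the supremum is $\lambda(s)+H(\hat L'(-y/s))$. For $s>t$ we have $y\le y(s)$, so $\hat L'(-y/s)\in[p^-(\lambda(s)),\hat p]$ and the derivative is nonpositive. For $s<t$ we have $\hat L'(-y/s)\in[0,p^-(\lambda(s))]$ and it is nonnegative. The supremum is therefore attained at $s=t$, which proves \eqref{obs}. If $\lambda$ is smooth, the last claim follows by differentiating $u_0(y(t))=\Lambda(t)-tL(-y(t)/t)$.
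\end{proof}

Applying Lemma \ref{l:edge} on each edge, and using \eqref{R1}, we obtain the reduction.

\begin{proposition}\label{p:red}
Let $\Lambda_k$ be the obstacles of a datum. The solutions are in one-to-one correspondence with the Lipschitz curves $N:[0,\infty)\to\R^n$ such that
\begin{equation}\label{Q}
\begin{gathered}
N(0)=0,\qquad Q_k:=\Lambda_k-b_k\cdot N\ge0\quad\text{for all }k\in E,\\
N'=\Phi(d)\ \text{ a.e.},\qquad d_k=\begin{cases}\Lambda_k'&\text{if }Q_k=0,\\ c_k&\text{if }Q_k>0.\end{cases}
\end{gathered}
\end{equation}
The function $u^k$ is given by \eqref{LH} with $u^k(t,0)=b_k\cdot N(t)$.
\end{proposition}

We call $Q_k$ the \emph{gap} of the edge $k$. On an incoming road it is the number of vehicles in the queue. Two facts will be used repeatedly. First, $b_k\cdot N'=\Lambda_k'$ a.e.\ on $\{Q_k=0\}$. Second, the obstacle $\Lambda_k=c_kt$ makes $d_k\equiv c_k$, and the obstacle $\Lambda_k=0$ makes $d_k\equiv0$.

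\section{A well-posedness theorem}\label{s:well}
\begin{theorem}\label{t:well}
Let $\Phi$ be a flux-limited rule. Then every datum has exactly one solution. Moreover, there is a constant $C$, depending only on $A$ and $\omega$, such that any two solutions satisfy
\[
\max_k\sup_{t,x}|u^k-\tilde u^k|\le C\max_k\sup_x|u_0^k-\tilde u_0^k| .
\]
\end{theorem}
\begin{proof}
Set $z_i:=N_i/\omega_i$ and $X_k:=\Lambda_k/(b_k\cdot\omega)$. For $j\in J$ let $\alpha_j$ be the vector with entries $a_{ji}\omega_i/(b_j\cdot\omega)$. These entries add up to $1$, and we let $\alpha>0$ be the smallest of them over all $i$ and $j$. The constraints $Q_k\ge0$ become $z_i\le X_i$ and $\alpha_j\cdot z\le X_j$.

\emph{An equivalent system.} We claim that a Lipschitz curve with $N(0)=0$ and $Q\ge0$ solves \eqref{Q} if and only if there is a measurable $\theta$ such that a.e.
\begin{equation}\label{S}
0\le z_i'\le\theta\le1,\qquad z_i'=\theta\ \text{ if }Q_i>0,\qquad \theta=1\ \text{ if }\min_{j\in J}Q_j>0 .
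\end{equation}
If $N$ solves \eqref{Q}, the number $\theta$ in \eqref{prio} satisfies \eqref{S} by \eqref{lim}. Conversely, \eqref{S} and \eqref{lim} give $N_i'=\min\{d_i,\theta\omega_i\}$ and $b_j\cdot N'\le d_j$ a.e. Hence $N'\le\Phi(d)$ componentwise, with equality if $\theta=1$. If $\theta<1$, then $Q_j=0$ for some $j\in J$, so $b_j\cdot N'=d_j\ge b_j\cdot\Phi(d)$. As $b_j$ has positive entries, again $N'=\Phi(d)$.

\emph{Existence.} Fix $h>0$ and put $z^h(0):=0$. For $t\in\{0,h,2h,\dots\}$ define
\[
z_i^h(t+h):=\min\{X_i(t+h),\,z_i^h(t)+\theta^h h\},
\]
where $\theta^h\in[0,1]$ is the largest number such that $\alpha_j\cdot z^h(t+h)\le X_j(t+h)$ for all $j\in J$. The value $0$ is allowed because the $X_k$ are nondecreasing. Interpolate $z^h$ linearly and regard $\theta^h$ as a step function, so that $0\le(z_i^h)'\le\theta^h\le1$.

Along a subsequence, $z^h\to z$ locally uniformly and $\theta^h\to\theta$ weakly-$*$, and $z$ satisfies the constraints. On compact subsets of the open set $\{Q_i>0\}$ we have $(z_i^h)'=\theta^h$ for small $h$. On compact subsets of $\{\min_JQ_j>0\}$ we have $\theta^h=1$ for small $h$. So \eqref{S} holds.

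\emph{Stability.} Consider two solutions with $|X_k-\tilde X_k|\le\e$ for all $k$, where $\e\ge0$. Set
\[
\delta:=z-\tilde z,\qquad M^\pm:=\max\{\e,\pm\delta_1,\dots,\pm\delta_n\},\qquad V:=M^++M^- .
\]
If $\delta_i>\e$, then $\tilde Q_i>0$, and \eqref{S} gives $\delta_i'\le\theta-\tilde\theta$. Therefore, a.e.,
\[
(M^\pm)'\le\pm(\theta-\tilde\theta)\ \text{ on }\{M^\pm>\e\},\qquad (M^\pm)'=0\ \text{ on }\{M^\pm=\e\}.
\]
We claim that $V'\le0$ a.e.\ on the set where $V>\e+2\e/\alpha$. This is clear if both $M^+$ and $M^-$ exceed $\e$. Otherwise we may assume by symmetry that $M^-=\e$ and $M^+>2\e/\alpha$. Then $\alpha_j\cdot\delta\ge\alpha M^+-\e>\e$, so $\tilde Q_j>0$ for all $j\in J$. Hence $\tilde\theta=1$ and $V'\le\theta-1\le0$.

Since $V(0)=2\e$, it follows that $|\delta_i|\le2\e/\alpha$ at all times. By \eqref{obs} we have $|\Lambda_k-\tilde\Lambda_k|\le\sup|u_0^k-\tilde u_0^k|$. Formula \eqref{LH} now gives the estimate, and in particular uniqueness.
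\end{proof}

\begin{remark}
\emph{i)} For $n=1$ the condition reads $N'=\min\{\omega,d_1,\min_jd_j/a_{j1}\}$. After division of $u^j$ by $a_{j1}$, this is the flux-limited condition of \cite{im}.

\emph{ii)} For $n\ge2$ there is in general no comparison principle. Let $n=2$, $m=1$, $c_k=1$, $\omega=(\frac12,\frac12)$, $\Lambda_1=t$ and $\Lambda_3=t/2$. Raising $u_0^2$ from $0$ to $\hat p_2x$ lowers $N_1$ from $t/2$ to $t/4$.

\emph{iii)} Waves travel with finite speed. The usual localization (see \cite{gpbook}) therefore carries the theorem over to finite networks, with a constant which then depends on the time horizon.
\end{remark}

\section{Non-uniqueness for smooth data}\label{s:smooth}
We call a datum \emph{smooth} if the functions $(u_0^k)'$ belong to $C^\infty([0,\infty))$ and are constant for large $x$. Convergence of smooth data means convergence of these functions in every $C^r$ norm.

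\begin{definition}
A rule is \emph{ill posed for smooth data} if some smooth datum $u_0$ has two different solutions with the following property. Each of them is the uniform limit of solutions whose data are smooth, converge to $u_0$, and have only one solution.
\end{definition}
For such a rule no additional selection criterion can restore continuous dependence. The next lemma shows that this happens whenever two edges push the flow along the same broken line.

\begin{lemma}\label{l:corner}
Let $\Phi$ be a rule. Fix two edges $k,k'$ and numbers $d_l\in\{0,c_l\}$ for $l\ne k,k'$. Write $b:=b_k$, $b':=b_{k'}$, and let $\Phi(s,s')$ denote $\Phi(d)$ for $d_k=s$, $d_{k'}=s'$. Assume that there are $v,f^+,f^-\in\R^n$ such that
\begin{itemize}
\item[i)] $b\cdot f^\pm>0$, $b'\cdot f^\pm>0$ and $(b\cdot f^+)(b'\cdot f^-)\ne(b\cdot f^-)(b'\cdot f^+)$;
\item[ii)] $0<b\cdot v<b\cdot\Phi(c_k,c_{k'})$ and $0<b'\cdot v<b'\cdot\Phi(c_k,c_{k'})$;
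\item[iii)] if $w=v+\tau f^+$ or $w=v-\tau f^-$ with $\tau\ge0$ small, then $\Phi(s,s')=w$ whenever $s\ge b\cdot w$ and $s'\ge b'\cdot w$, with equality in at least one of the two.
\end{itemize}
Then $\Phi$ is ill posed for smooth data.
\end{lemma}
\begin{proof}
Exchanging $k$ and $k'$ if necessary and rescaling $f^\pm$, we may assume
\[
b\cdot f^\pm=1,\qquad b'\cdot f^+=\kappa\,b'\cdot f^-,\qquad\kappa>1 .
\]
Let $I_h:=[\frac1{h+1},\frac1h]$ for $h\ge1$. Let $\psi_h^+$ and $\psi_h^-$ be rescaled copies of a fixed smooth nonnegative unimodal bump. We take them with integral $1$, supported in the left and the right half of $I_h$ respectively. For a small $\e>0$ define $\xi$ by
\[
\xi(0)=0,\qquad \xi'=\e\sum_{h\ge1}\kappa^{-h}\big(\psi_h^+f^+-\kappa\psi_h^-f^-\big).
\]
Every derivative of $\psi_h^\pm$ grows only polynomially in $h$. So $\xi$ is smooth, and all its derivatives vanish at $0$. At the left end, the midpoint and the right end of $I_h$, the pair $(b\cdot\xi,b'\cdot\xi)$ takes the values
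\[
(-\e\kappa^{-h},0),\qquad(0,\e\kappa^{-h}b'\cdot f^+),\qquad(-\e\kappa^{1-h},0).
\]
Both components are monotone on each half, whence $b\cdot\xi\le0\le b'\cdot\xi$. We choose the obstacles
\[
\Lambda_k=(b\cdot v)t,\qquad\Lambda_{k'}=b'\cdot(vt+\xi(t)),\qquad\Lambda_l=d_lt\quad\text{for }l\ne k,k'.
\]
By ii), \eqref{R1} and Lemma \ref{l:data}, they come from a smooth datum if $\e$ is small.

\emph{Two solutions.} The curve $N=vt$ has $Q_k\equiv0$ and $Q_{k'}\ge0$. The curve $N=vt+\xi$ has $Q_{k'}\equiv0$ and $Q_k\ge0$. In both cases $w=N'$ lies on the broken line in iii). Moreover $d_k\ge b\cdot w$ and $d_{k'}\ge b'\cdot w$ a.e., with equality for the edge whose gap vanishes. So $N'=\Phi(d)$ a.e. By \eqref{R1} the other gaps are nonnegative, and both curves solve \eqref{Q}.

\emph{Approximation.} Let $\sigma$ be an endpoint or the midpoint of some $I_h$. Replace $\xi$ in $\Lambda_{k'}$ by $\xi_\sigma(t):=\xi(\max\{t,\sigma\})-\xi(\sigma)$. By Lemma \ref{l:data}, the corresponding data are smooth and converge to the previous datum as $\sigma\to0$. If $\sigma$ is an endpoint, then $b'\cdot\xi_\sigma\ge0$ and $vt$ is a solution. If $\sigma$ is a midpoint, then $b\cdot\xi_\sigma\le0$ and $vt+\xi_\sigma$ is a solution. These converge uniformly to the two solutions above. It remains to prove that they are unique.

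Let $N$ be any solution for the modified obstacles. Where $Q_k$ and $Q_{k'}$ are both positive we have $N'=\Phi(c_k,c_{k'})$, and by ii) both gaps decrease if $\e$ is small. Since they vanish at $t=0$, it follows that $\min\{Q_k,Q_{k'}\}\equiv0$. By iii), $N'$ is then a.e.\ equal to $v$ or to $v+\xi_\sigma'$.

In particular $N'=v$ outside $[\sigma,1]$. On each of the finitely many half-intervals which make up $[\sigma,1]$, the point $N-vt$ moves on a fixed line with direction $f^+$ or $f^-$. By i), at each time exactly one point of this line satisfies $\min\{Q_k,Q_{k'}\}=0$. Hence $N$ is determined.
\end{proof}

\begin{theorem}\label{t:max}
Assume that all capacities are equal and that $A$ is in general position. For the maximal flux rule, every datum has at most one solution if $n=1$, or if $n=m=2$ and $A$ is doubly stochastic. In all other cases the rule is ill posed for smooth data.
\end{theorem}
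\begin{proof}
We normalize $c_k=1$.

\emph{Ill-posedness.} Let $n\ge2$. In Lemma \ref{l:corner} we take $d_i=0$ for the incoming edges $i\ge3$, and $d_l=1$ for the other edges different from $k,k'$. Only the first two flows can then be nonzero, so we restrict all vectors to the first two coordinates. By general position, the restrictions of $\one$, $b_1$, $b_2$ and $b_j$, $j\in J$, are pairwise linearly independent.

\emph{Case 1: $m\ge3$.} After exchanging the edges $1$ and $2$ if necessary, there are two outgoing edges $k,k'$ whose vectors have the first entry larger than the second. Take
\[
v=(0,1),\qquad f^+=(1,0),\qquad f^-=(0,1).
\]
We have $b_j\cdot v<1$ for all $j\in J$, so the points $w$ near $v$ on the broken line satisfy all the fixed constraints. On its two branches the constraints $\gamma_2\le1$ and $-\gamma_1\le0$ are tight. Their outer normals are $\nu=e_2$ and $\nu=-e_1$.

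\emph{Case 2: $n=m=2$ and $A$ is not doubly stochastic.} One row has sum larger than $1$. We label the edges so that this row is $b_4=(r,s)$ with $r<s$. Then $b_3=(1-r,1-s)$. Take $\{k,k'\}=\{1,3\}$ and
\[
v=\Big(\frac{1-s}{r},1\Big),\qquad f^+=(s,-r),\qquad f^-=(1,0).
\]
We have $b_3\cdot v=v_1\in(0,1)$ and $b_3\cdot f^+=s-r>0$. The points $w$ near $v$ on the broken line again satisfy the fixed constraints. On its two branches the constraints $b_4\cdot\gamma\le1$ and $\gamma_2\le1$ are tight, with outer normals $\nu=b_4$ and $\nu=e_2$.

In both cases hypothesis i) of the lemma holds. Also, $\one$ is a positive combination of $\nu$ and $b_l$, for either value of $\nu$ and for $l=k,k'$. So a feasible point $w$ of the broken line at which the constraint $l$ is tight maximizes $\one\cdot\gamma$. This is iii).

To check ii), let $v^*:=\Phi(1,1)$. Then $\one\cdot v^*>\one\cdot v$, since $v+\tau f^+$ is feasible and $\one\cdot f^+>0$. If $b_l\cdot v^*\le b_l\cdot v$ for $l=k$ or $l=k'$, then $v^*$ would remain feasible after lowering $d_l$ to $b_l\cdot v$. This contradicts iii), and so Lemma \ref{l:corner} applies.

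\emph{Uniqueness.} Let $N,\tilde N$ solve \eqref{Q} with the same obstacles, and set $\delta:=N-\tilde N$. Since $\tilde Q_k=Q_k+b_k\cdot\delta$, we have
\begin{equation}\label{mon}
\tilde d_k\ge d_k\ \text{ if }b_k\cdot\delta\ge0,\qquad\tilde d_k=1\ \text{ if }b_k\cdot\delta>0 .
\end{equation}
If $n=1$, this gives $\delta'\le0$ where $\delta>0$, and by symmetry $\delta\equiv0$.

Now let $b_3=(a,\bar a)$ and $b_4=(\bar a,a)$, with $\bar a=1-a<a$. Solving the linear program, we find
\begin{equation}\label{LP}
\Phi_2(d)=\min\{1,d_3/\bar a\}\ge\Phi_1(d)\qquad\text{if }d_2=d_4=1,
\end{equation}
and the same holds after exchanging $1$ with $2$ and $3$ with $4$. Set
\[
V:=\max\{|\delta_1|,\,|\delta_2|,\,a|\delta_1-\delta_2|\}.
\]
We show that $V'\le0$ a.e.\ on $\{V>0\}$. Up to the symmetries of the problem there are two possibilities.

If $V=\delta_2$, then $a(\delta_2-\delta_1)\le\delta_2$. This gives $b_3\cdot\delta\ge0$ and then $b_4\cdot\delta>0$. By \eqref{mon}, \eqref{LP} and \eqref{R1}, $\tilde N_2'\ge\min\{1,d_3/\bar a\}\ge N_2'$.

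If $V=a(\delta_2-\delta_1)>\max_i|\delta_i|$, then $b_3\cdot\delta<0<b_4\cdot\delta$ and $\delta_1<0<\delta_2$. So $\tilde d_2=\tilde d_4=1$ and $d_1=d_3=1$. By \eqref{LP}, $\tilde N_2'\ge\tilde N_1'$ and $N_1'\ge N_2'$, that is, $(\delta_2-\delta_1)'\le0$.

Hence $V\equiv0$.
\end{proof}

\begin{remark}
\emph{i)} For a concrete example take $c_k=1$, $b_3=(\frac12,\frac14)$ and $b_4=(\frac12,\frac34)$. Road $2$ always demands $1$, road $4$ always supplies $1$, and road $3$ is congested with flow $\frac12$. The arrival rate on road $1$ oscillates slightly around $\frac12$. In the first solution the flows are constantly $(\frac12,1)$, and the surplus on road $1$ waits in a queue. In the second solution road $1$ never queues. Each oscillation then uses up the gap of road $3$ and recreates it $\frac32$ times larger.

\emph{ii)} The two solutions of Lemma \ref{l:corner} have densities of bounded variation, as required in \cite{cgp}. Indeed $p^+$ is monotone and $\frac12$-H\"older, and the heights of the bumps decay exponentially. So $p^+(b_l\cdot N')$ has bounded variation in time. By Lemma \ref{l:edge}, $\pd_xu^l$ is the entropy solution with this boundary value in the sense of \cite{bln}, and the standard $BV$ estimate applies.
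\end{remark}

\begin{theorem}\label{t:prio}
Let $\bar c:=(c_1,\dots,c_n)$. Assume that $b_j\cdot\bar c\le c_j$ for all $j\in J$ and that no two columns of $A$ coincide. If $\omega$ is proportional to $\bar c$, the priority rule satisfies the conclusions of Theorem \ref{t:well}. Otherwise it is ill posed for smooth data.
\end{theorem}
\begin{proof}
In the first case the rule coincides with the flux-limited rule with limiters $\bar c$.

In the second case we may assume $c_1/\omega_1<c_2/\omega_2$. As before we take $d_i=0$ for the incoming edges $i\ge3$, give the other fixed demands their maximal values, and restrict to two coordinates. The first two columns of $A$ are different and have the same sum. So there are outgoing edges $k,k'$ with linearly independent $b_k,b_{k'}$.

The vector $\Phi(s,s')$ is the last point of the curve
\[
\theta\mapsto(\min\{c_1,\theta\omega_1\},\min\{c_2,\theta\omega_2\})
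\]
which satisfies the constraints $k$ and $k'$. In particular $\Phi(c_k,c_{k'})=(c_1,c_2)$. Lemma \ref{l:corner} applies with $v=(c_1,c_1\omega_2/\omega_1)$, $f^-=(\omega_1,\omega_2)$ and $f^+=(0,1)$.
\end{proof}

\section{An impossibility theorem}\label{s:nogo}
By Theorem \ref{t:prio}, wide exits allow a well-posed non-holding rule. We now show that a narrow exit can exclude all such rules. Let $n\ge3$, fix an outgoing edge $o$, and set $r_{ji}:=a_{ji}/a_{oi}$. We assume that
\begin{equation}\label{B}
\begin{split}
&\text{for each $i\in\{1,2,3\}$ there is $j(i)\in J$ such that}\\
&\qquad r_{j(i)i}>4\,r_{j(i)l}\quad\text{for }l\in\{1,2,3\}\setminus\{i\}.
\end{split}
\end{equation}
In words, each of three incoming roads has a preferred exit. This is an open condition. It holds for instance, with $o$ the last row, for
\[
A=\frac1{10}\begin{pmatrix}7&1&1\\1&7&1\\1&1&7\\1&1&1\end{pmatrix}.
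\]

\begin{theorem}\label{t:nogo}
Assume \eqref{B} and fix the Hamiltonians $H^k$ for $k\ne o$. There is $\eta_0>0$ such that, if $c_o<\eta_0$, then for every non-holding rule there is a datum with a continuum of solutions.
\end{theorem}
\begin{proof}
Let $\Phi$ be a non-holding rule and $\eta:=c_o$. The constants below depend neither on $\Phi$ nor on $\eta$.

\emph{Step 1: choice of the edges.} We take $\Lambda_i=0$ on the incoming edges $i>3$, and we use the variables $z_i:=a_{oi}N_i/\eta$ for $i=1,2,3$. By \eqref{R1} for the edge $o$, we always have $z_1'+z_2'+z_3'\le1$. For small $\eta$ no other edge can therefore reach its capacity.

For a nonempty $U\subset\{1,2,3\}$, let $v_U$ be the velocity $z'$ given by $\Phi$ when $d_k=c_k$ for $k\in U\cup J$ and $d_k=0$ otherwise. It is supported in $U$. Since $\Phi$ is non-holding, $\one\cdot v_U=1$.

If some two-element set $S$ contains an $i$ with $(v_S)_i\le\frac13$, we fix these $S$ and $i$. Otherwise all two-element sets have both shares below $\frac23$. We then take $S=\{1,2,3\}$ and an $i$ with $(v_S)_i\le\frac13$. We relabel so that $i=1$ and $2\in S$. In both cases
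\begin{equation}\label{share}
(v_S)_1\le\tfrac13,\qquad (v_U)_1\le\tfrac23\quad\text{for }\{1\}\subsetneq U\subset S .
\end{equation}

Let $j:=j(1)$ and $\alpha:=(1,r_{j2}/r_{j1},r_{j3}/r_{j1})$, so that $b_j\cdot N=\eta\, r_{j1}\,\alpha\cdot z$. By \eqref{B}, the last two entries of $\alpha$ lie in an interval $[\alpha_*,\alpha^*]\subset(0,\frac14)$ which depends only on $A$. Hence $\alpha_*\le\alpha\cdot v_S\le(1+2\alpha^*)/3<\frac12$. The number
\[
\kappa:=1-\frac1{\alpha\cdot v_S}
\]
thus satisfies
\[
1<K\le|\kappa|\le\frac1{\alpha_*},\qquad\text{where }K:=\frac3{1+2\alpha^*}-1<2 .
\]

We take $\Lambda_k=c_kt$ on the edge $1$ and on all outgoing edges except $j$. The remaining three obstacles are written as
\[
\Lambda_l=\eta X_l/a_{ol}\quad(l=2,3),\qquad\Lambda_j=\eta\, r_{j1}X .
\]
The rescaled gaps are $q_l:=X_l-z_l$ and $q:=X-\alpha\cdot z$. The speeds of $X_2,X_3,X$ will lie in $[0,2]$, whereas $z_l'\le1$ and $\alpha\cdot z'\le1$.

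\emph{Step 2: releasing an obstacle.} We \emph{release} one of $X_2,X_3,X$ at time $s$ by giving it the speed $\min\{2(t-s),2\}$ for $t\ge s$. We \emph{stop} it by setting its speed to $0$.

Suppose that the obstacle of the edge $k$ is released when its gap is zero, while the other demands stay constant. Write $\Phi[\lambda]$ for the value of $\Phi$ at $d_k=\lambda$, and set $\mu:=b_k\cdot\Phi[c_k]$. If $\lambda\le\mu$, then $b_k\cdot\Phi[\lambda]=\lambda$. Indeed, otherwise \eqref{R2} would give $\mu=b_k\cdot\Phi[\lambda]<\lambda$. Therefore
\[
N'=\Phi[\Lambda_k']\ \text{ while }\Lambda_k'\le\mu,\qquad N'=\Phi[c_k]\ \text{ afterwards}
\]
is a solution. The gap stays zero at first and then opens. In the rescaled variables it is at least $1$ at time $s+2$. This velocity does not depend on the size of the other positive gaps.

\emph{Step 3: one cycle.} We construct obstacles on an interval $[0,T]$ and solutions $z^\e$, for $|\e|\le\alpha_*$, which start from
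\[
z^\e-z^0=\e e_1,\qquad q_2=q_3=0,\qquad q=2-\e .
\]
Initially the three obstacles are at rest. If $3\notin S$, then $X_3$ stays at rest throughout.

(a) Release $X$ and $X_2$ at time $0$. If $3\in S$, release $X_3$ at time $2$. The gap $q$ remains positive. By Step 2 all the $z^\e$ can be given the same velocity on $[0,4]$. At time $4$ we have $z^\e-z^0=\e e_1$, $q\le11$, and $q_l>0$ for $l\in S\setminus\{1\}$.

(b) Stop $X$ at time $4$. Each $z^\e$ moves with velocity $v_S$ until $q=0$, which happens by the time $T_1:=4+11/\alpha_*$. From then on $d_j=0$, so it is at rest by \eqref{R1}. At time $T_1$,
\[
z^\e-z^0=\e e_1-\frac{\e}{\alpha\cdot v_S}\,v_S,\qquad\text{whence}\quad\one\cdot(z^\e-z^0)=\kappa\e .
\]

(c) Release $X$ at time $T_1$. All the $z^\e$ have $q=0$ and $q_l>0$ for $l\in S\setminus\{1\}$. By Step 2 they can again be given the same velocity. At time $T_1+2$ we have $q\ge1$ and $q_2+q_3\le4(T_1+2)$.

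(d) Stop $X_2$ and $X_3$ at time $T_1+2$. Now $q$ grows at a rate at least $1$. Each $z^\e$ moves with velocity $v_U$, where $U=\{1\}\cup\{l:q_l>0\}$. By \eqref{share}, $q_2+q_3$ decreases at a rate at least $\frac13$ until it vanishes. This happens by the time $T_2:=13(T_1+2)$. Since $\one\cdot v_U=1$ for every $U$, the quantity $\one\cdot(z^\e-z^0)$ does not change. So at time $T_2$
\[
z^\e-z^0=\kappa\e\,e_1,\qquad q_2=q_3=0,\qquad 2K\le q\le2T_2 .
\]

(e) Stop $X$ at time $T_2$. All the $z^\e$ move with velocity $e_1$. Let $T\le3T_2$ be the time at which the gap $q$ of $z^0$ equals $2K$. Since $|\kappa\e|\le1$, the gap $q$ of $z^\e$ stays positive.

The obstacles do not depend on $\e$. At time $T$ they are at rest, and
\[
z^\e-z^0=\kappa\e\,e_1,\qquad q_2=q_3=0,\qquad q=2K-\kappa\e .
\]

\emph{Step 4: infinitely many cycles.} The differential relation in \eqref{Q} is invariant under translations and under a common dilation of $t$, $N$ and $\Lambda$. For $h\ge0$ let $t_h:=TK^{-h}/(1-K^{-1})$. On $[t_{h+1},t_h]$ we use the cycle dilated by $K^{-h}$, with the parameter $\e(K/\kappa)^h$ in place of $\e$. This is allowed because $|\kappa|\ge K$. The cycle starts with
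\[
z^\e-z^0=\e\kappa^{-h}e_1,\qquad q_2=q_3=0,\qquad q=2K^{-h}-\e\kappa^{-h},
\]
and it ends with the same values for $h-1$. So the cycles fit together.

These quantities tend to $0$ as $h\to\infty$. Integrating the velocities from $t=0$ therefore gives obstacles independent of $\e$, and solutions $z^\e$ of \eqref{Q} on $[0,t_0]$. After $t_0$ the three obstacles stay at rest, and $z^\e$ moves with velocity $e_1$ until $q=0$, where it stops. The solutions are pairwise different, since $z^\e(t_0)-z^0(t_0)=\kappa\e e_1$.

It remains to realize the obstacles by a datum. The speeds of $X_2,X_3,X$ have only downward jumps, and on $[t_{h+1},t_h]$ their derivatives are at most $2K^h$. Hence
\[
0\le\Lambda_k'\le C\eta,\qquad t\Lambda_k''\le C\eta\qquad\text{for }k=2,3,j,
\]
where $C$ depends only on $A$. For small $\eta$, Lemma \ref{l:data} provides the datum, and Proposition \ref{p:red} concludes the proof.
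\end{proof}

\begin{remark}
The densities in Theorem \ref{t:nogo} are merely bounded, while those in section \ref{s:smooth} are smooth at $t=0$. We do not know whether Theorem \ref{t:nogo} holds for data of bounded variation. Nor do we characterize all the junctions which admit a well-posed non-holding rule.
\end{remark}

\end{document}
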